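\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\nap}{\nabla^{\perp}}
\newcommand{\dz}{\partial}
\newcommand{\dzb}{\bar\partial}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\title{The Bonnet Problem for Simply-Connected Surfaces\\ in Space Forms of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
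We study the moduli space of congruence classes of isometric surfaces with the same mean curvature, in space forms of any dimension. For a simply-connected surface, we prove that this space is homeomorphic to one of seventeen explicit spaces, and that all seventeen occur. This extends a theorem of Polymerakis from codimension two to every codimension. In particular, a surface with finitely many Bonnet mates has at most three, and the moduli space has dimension at most three, with equality only for the solid torus. We also show that a sphere has at most one Bonnet mate in every codimension, and we construct a real-analytic Bonnet pair of spheres in $\R^4$.
\end{abstract}

\section{Introduction}

A surface in the complete, simply-connected space form $\Q^n_c$ of curvature $c$ is determined by its metric, its normal connection and its second fundamental form. The problem of Bonnet \cite{B} asks what remains of this rigidity when only the trace of the second fundamental form is prescribed.

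For $n=3$ the local answer is classical (cf.\ \cite{B,Ca,Ch}): the surfaces that share the metric and the mean curvature of a given simply-connected one form a point, a pair of points, or a circle. Lawson and Tribuzy \cite{LT} excluded the circle for compact surfaces of non-constant mean curvature, and showed that spheres admit no Bonnet mates. Kamberov, Pedit and Pinkall \cite{KPP} described the pairs by means of quaternions, and Bobenko, Hoffmann and Sageman-Furnas \cite{BHS} found pairs of tori.

The problem for $n=4$ was formulated by Polymerakis and Vlachos \cite{PV}, and their definition makes sense for every $n$. Two isometric immersions $f,\tilde f\colon M\to\Q^n_c$ have \emph{the same mean curvature} if some parallel isometry of their normal bundles carries one mean curvature vector field to the other. The \emph{moduli space} $\cM(f)$ consists of the congruence classes of all such $\tilde f$, and its elements other than the class of $f$ are the \emph{Bonnet mates} of $f$.

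The closest earlier result is due to Polymerakis \cite[Thm.~3]{P}. He proved that the moduli space of a simply-connected surface in $\Q^4_c$ consists of one, two or four points, of one or two circles, or of a torus, and that it has at most two points if $M$ is a sphere. The proof rests on the splitting of the complexified normal bundle into two isotropic line bundles, which is special to codimension two. No example with two circles, or of a sphere with a Bonnet mate, is given there. We know of no corresponding classification for $n\geq5$.

Our main result removes the restriction on the codimension. Surfaces are only assumed to be smooth, and nothing is required of their umbilics or of their normal curvature. By the \emph{pinched annulus} we mean a closed disc with two boundary points identified.

\begin{theorem}\label{main}
Let $f\colon M\to\Q^n_c$, $n\geq3$, be a simply-connected surface. Then $\cM(f)$ is homeomorphic to one of the following seventeen spaces.
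\begin{description}
\item[Dimension 0:] One, two, three or four points.
\item[Dimension 1:] A closed interval together with zero, one or two isolated points; a circle together with zero or two isolated points; two disjoint circles; the figure eight.
\item[Dimension 2:] A closed disc together with zero or two isolated points; the compact M\"obius band; the torus; the pinched annulus.
\item[Dimension 3:] The solid torus.
\end{description}
\end{theorem}

Thus the bound of three mates for a finite moduli space holds in every codimension, whereas the bound on the dimension and the manifold structure found in \cite{P} do not. The list cannot be shortened.

\begin{theorem}\label{sharp}
For every $c<0$, each space in Theorem \ref{main} is the moduli space of a real-analytic simply-connected surface in $\Q^n_c$, for some $n\leq7$. The same holds for every $c\geq0$, except possibly for the figure eight and the pinched annulus. Two disjoint circles occur in $\Q^4_c$ for every $c$.
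\end{theorem}

We do not know whether the two singular spaces occur for $c\geq0$. An example with moduli space the solid torus is the product of a circle of curvature $4$ with a plane curve of curvature $4\cot x$, where $x$ is the arc length, after passing to the universal cover and regarding $\R^4$ as a hyperplane of $\R^5$.

For us, congruence refers to the full isometry group of $\Q^n_c$, while the moduli space in \cite{P} is formed with orientation-preserving maps. For a surface in $\Q^3_c\subset\Q^4_c$, the reflection in $\Q^3_c$ interchanges the mates $f^\pm$ of \cite[Thm.~4]{P}. This is why three points and the M\"obius band appear in our list already for $n=4$.

All the spaces that are absent from the list of \cite{P} come from flat normal bundles.

\begin{theorem}\label{nonflat}
Let $f\colon M\to\Q^n_c$ be a simply-connected surface whose normal curvature tensor is nonzero at some point. Then $\cM(f)$ consists of one, two or four points, of one or two circles, or of a torus.
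\end{theorem}

Our last result extends the statement on spheres to every codimension and shows that it is optimal, in contrast to the case of $\R^3$.

\begin{theorem}\label{sphere}
A surface in $\Q^n_c$ homeomorphic to $\mathbb S^2$ has at most one Bonnet mate. There is a real-analytic immersed sphere in $\R^4$ that has one.
\end{theorem}

The paper is organized as follows. Section \ref{s2} reduces the problem to the structure equations. Section \ref{s3} treats nonflat normal bundles and contains the proofs of Theorems \ref{nonflat} and \ref{sphere}. In Section \ref{s4} we show that, for a flat normal bundle, the solutions of the structure equations are the parallel null lines of a connection with structure group $O(n-2,2)$, and we deduce Theorem \ref{main}. The examples that prove Theorem \ref{sharp} are given in Section \ref{s5}.

\section{Preliminaries}\label{s2}

In what follows, $M$ is a simply-connected oriented 2-dimensional Riemannian manifold with Gaussian curvature $K$, and $f\colon M\to\Q^n_c$ is an isometric immersion. Its normal bundle $N$ has rank $p=n-2$, connection $\nap$ and curvature $R^\perp$. We denote by $\alpha$ the second fundamental form and by $H$ the mean curvature vector field. The metric is extended $\C$-bilinearly to $N^\C=N\otimes\C$. We write $|v|^2=\<v,\bar v\>$ and $(v\wedge w)\xi=\<w,\xi\>v-\<v,\xi\>w$, and call $v$ \emph{isotropic} if $\<v,v\>=0$.

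\subsection{The Structure Equations}

Let $z=x+iy$ be a complex coordinate, with $\dz=\partial/\partial z$ and metric $\lambda^2|dz|^2$. The Hopf differential $\phi\,dz^2$, where $\phi=\alpha(\dz,\dz)$, satisfies the Gauss, Codazzi and Ricci equations
\begin{equation}\label{GCR}
|\phi|^2=\frac{\lambda^4}{4}\left(c+|H|^2-K\right),\qquad
\nap_{\dzb}\phi=\frac{\lambda^2}{2}\nap_{\dz}H,\qquad
\phi\wedge\bar\phi=\frac{\lambda^2}{2}R^\perp(\dz,\dzb).
\end{equation}
We usually omit $dz^2$. A \emph{solution} is any smooth $N^\C$-valued quadratic differential satisfying \eqref{GCR}. Let $\cS$ be the set of solutions, with the topology of smooth convergence on compact sets, and let $G$ be the compact group of parallel isometries of $N$ that fix $H$.

By the fundamental theorem of submanifolds (cf.\ \cite{DT}), every solution is the Hopf differential of an isometric immersion with normal data $(N,\nap,H)$. Two solutions give congruent immersions if and only if they lie in the same $G$-orbit. Hence
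\[
\cM(f)=\cS/G,
\]
and we use the quotient topology.

The operator $\nap_{\dzb}$ makes $N^\C$ a holomorphic bundle. If $\phi\in\cS$, then $\phi-Q\in\cS$ if and only if $Q$ is holomorphic and
\begin{equation}\label{diff}
\<\phi,\bar Q\>+\<\bar\phi,Q\>=|Q|^2,\qquad \phi\wedge\bar Q+Q\wedge\bar\phi=Q\wedge\bar Q.
\end{equation}
These \emph{differences} $Q$ are the distortion differentials of \cite{PV}. Since $|Q|\leq2|\phi|$, Montel's theorem shows that $\cS$ is compact.

Let $r$ be the largest number of differences whose exterior product is not identically zero. Their span extends across the isolated zeros of this product to a holomorphic subbundle $\cL\subset N^\C$ of rank $r$, in which all differences take values.

\subsection{Sections of Prescribed Length}

For a smooth section $\sigma$ of a Hermitian holomorphic line bundle over $M$, set
\[
\cC(\sigma)=\{\tilde\sigma:\ |\tilde\sigma|=|\sigma|,\ \ \sigma-\tilde\sigma\text{ is holomorphic}\}.
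\]
The next lemma is a form of the classical alternative for Bonnet surfaces (cf.\ \cite{Ca,Ch} and \cite[Section 5]{P}).

\begin{lemma}\label{circle}
If $\cC(\sigma)$ has more than two elements, then there are a holomorphic section $q\not\equiv0$ and a holomorphic function $w\colon M\to\C\smallsetminus\R$ such that
\[
\sigma=\frac{q}{\Imag w},\qquad \cC(\sigma)=\Big\{\frac{\bar w-t}{w-t}\,\sigma:\ t\in\R\cup\{\infty\}\Big\}.
\]
In particular $\cC(\sigma)$ is a circle, and $\sigma$ is holomorphic if $M$ is compact.
\end{lemma}

\begin{proof}
For a holomorphic section $\tilde q\not\equiv0$, the condition $\sigma-\tilde q\in\cC(\sigma)$ reads $\Real(\sigma/\tilde q)=1/2$. Let $q_1\neq q_2$ satisfy it, and define meromorphic $q$ and $w$ by $1/q=i(1/q_1-1/q_2)$ and $w=2iq/q_1$. Off a discrete set, $\sigma/q$ is real and $(\sigma/q)\Imag w=1$. By connectedness and the open mapping theorem, $w$ maps all of $M$ into one open half-plane. Then $q=\sigma\Imag w$ has no poles. The condition on $\tilde q$ becomes $\Imag(2iq/\tilde q)=\Imag w$, that is, $\tilde q=2iq/(w-t)$ for a real constant $t$.
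\end{proof}

\begin{proposition}\label{rank1}
Assume that $r\leq1$ and that $\cS$ has more than two elements. Write $\phi=\psi+\sigma$, where $\sigma$ is the Hermitian projection of $\phi$ to $\cL$. Then $\sigma\wedge\bar\psi=0$ and $\cS=\psi+\cC(\sigma)$. The moduli space is a circle or a point.
\end{proposition}

\begin{proof}
The Gauss equation gives $\cS\subset\psi+\cC(\sigma)$, so Lemma \ref{circle} applies. At a point where $\sigma\neq0$, evaluation maps $\psi+\cC(\sigma)$ bijectively onto the circle $\{\psi+\tau\sigma:|\tau|=1\}$. By the Ricci equation, $\tau\,\sigma\wedge\bar\psi+\bar\tau\,\psi\wedge\bar\sigma$ takes the same value for three distinct $\tau$. Hence $\sigma\wedge\bar\psi=0$, and all elements of $\psi+\cC(\sigma)$ are solutions. The compact group $G$ preserves the above circle and acts complex linearly, so it acts on the circle by rotations.
\end{proof}

\section{Surfaces with Nonflat Normal Bundle}\label{s3}

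\subsection{The Structure of the Moduli Space}

Assume that the open set $U=\{R^\perp\neq0\}$ is nonempty. On $U$, the Ricci equation shows that the image of $R^\perp$ is a plane bundle $E$, and that all solutions take values in $E^\C$. Therefore $r\leq2$.

\begin{lemma}\label{parallel}
If $r=2$, then $E$ extends to a parallel plane subbundle of $N$ over $M$, and $\cL=E^\C$.
\end{lemma}

\begin{proof}
On $U$ we have $\cL=E^\C$. This bundle is holomorphic and invariant under conjugation, so it is parallel there. The bilinear metric of $\cL$ is holomorphic and is nondegenerate on $U$, hence off a discrete set $Z$.

On $M\smallsetminus Z$, the orthogonal projection $P$ onto $\cL$ with respect to the bilinear metric is holomorphic. It commutes with $R^\perp$ on $U$, and trivially outside $U$. Hence $\nap_{\dzb}\nap_{\dz}P=0$. The holomorphic form $\nap_{\dz}P\,dz$ vanishes on $U$, and so everywhere. Thus $P$ is parallel. It is real on $U$, hence on $M\smallsetminus Z$. By continuity, $\cL$ is parallel and invariant under conjugation on $M$.
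\end{proof}

\begin{proof}[Proof of Theorem \ref{nonflat}]
By Proposition \ref{rank1} we may assume that $r=2$. Split $E^\C=E^+\oplus E^-$ into parallel isotropic line bundles, and write $\phi=\phi^++\phi^-+\phi^0$ with $\phi^0\perp E$. By \eqref{diff}, for $Q=Q^++Q^-$ we have $\phi-Q\in\cS$ if and only if
\begin{equation}\label{split}
\phi^\pm-Q^\pm\in\cC(\phi^\pm)\qquad\text{and}\qquad \phi^0\wedge\bar Q+Q\wedge\bar\phi^0=0.
\end{equation}
If $\phi^0\equiv0$, then $\cS=\cC(\phi^+)\times\cC(\phi^-)$. Since $r=2$, Lemma \ref{circle} shows that $\cS$ consists of four points, two circles or a torus.

Suppose that $\phi^0\neq0$ on an open set. There, \eqref{split} gives $\bar Q=\varepsilon Q$ for every difference $Q$, where $\varepsilon=\<\bar\phi^0,\bar\phi^0\>/|\phi^0|^2$. Fix $Q_1\not\equiv0$ with $\phi-Q_1\in\cS$. The meromorphic functions $Q^+/Q_1^+$ and $Q^-/Q_1^-$ are conjugate on an open set, and therefore constant. So $Q=\kappa Q_1^++\bar\kappa Q_1^-$ with $\kappa\in\C$, and a non-real value $\kappa_1$ occurs because $r=2$.

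The second condition in \eqref{split} is $\R$-linear, so it holds for all $\kappa\in\C$. The first one forces $\phi^+=\kappa_0Q_1^+$ and $\phi^-=\bar\kappa_0Q_1^-$, where $\kappa_0$ is the circumcentre of $0,1,\kappa_1$. Hence $\cS$ is the circle $\{\tau\phi^++\bar\tau\phi^-+\phi^0:|\tau|=1\}$.

Every element of $G$ commutes with $R^\perp$, so it rotates $E$ through a constant angle. If all these rotations are trivial, then $\cM(f)=\cS$. Otherwise $H\perp E$. Then $\phi^\pm$ are holomorphic and $G$ contains all constant rotations of $E$. In this case $\cM(f)$ is a circle if $\phi^0\equiv0$, and a point if not.
\end{proof}

\subsection{Spheres}

The first half of the following proof uses the method of Calabi \cite{Cal}. The second half is modelled on the construction of Bonnet pairs in $\R^3$ in \cite{KPP}.

\begin{proof}[Proof of Theorem \ref{sphere}]
On the sphere, all scalar holomorphic differentials of positive order vanish. If $N$ is flat, it follows that $\cS$ is a point. If $N$ is not flat, we still have $\<Q,\tilde Q\>=0$ for any two differences, so $r\leq1$ by Lemma \ref{parallel}. Assume that $\cS$ has more than two elements. We show that $\cM(f)$ is then a point.

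Write $\phi=\psi+\sigma$ as in Proposition \ref{rank1}. The differential $\sigma$ is holomorphic and isotropic. Away from its zeros, $\bar\psi$ is a multiple of $\sigma$, and $R^\perp$ is a multiple of $\sigma\wedge\bar\sigma$. Let $\sigma_j$ be the $j$-th covariant derivative of $\sigma$ of type $(1,0)$. We claim that $\sigma_0,\dots,\sigma_j$ span an isotropic space, and that $\nap_{\dzb}\sigma_j$ is a combination of $\sigma_0,\dots,\sigma_{j-1}$ with coefficients that are smooth where $\sigma\neq0$.

Assume this up to $j$. Then $R^\perp\sigma_j$ is a multiple of $\sigma$, and commuting derivatives gives the second assertion for $j+1$. Differentiating the relations $\<\sigma_i,\sigma_j\>=0$ gives $\<\sigma_i,\sigma_{j+1}\>=0$ for $i\leq j$. Consequently $\<\sigma_{j+1},\sigma_{j+1}\>$ is a holomorphic differential, and it vanishes. This proves the claim.

Each $\sigma_0\wedge\dots\wedge\sigma_j$ is holomorphic, and the last one that is not identically zero defines a parallel isotropic subbundle $I\subset N^\C$. The Codazzi equation gives $\nap_{\dzb}H=2\lambda^{-2}\nap_{\dz}\bar\psi\in I$. Inductively, each $\<H,\sigma_j\>$ is holomorphic and so vanishes.

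For $|\tau|=1$, the map equal to $\tau$ on $I$, to $\bar\tau$ on $\bar I$, and to the identity on $(I\oplus\bar I)^\perp$ therefore belongs to $G$. It sends $\phi$ to $\bar\tau\psi+\tau\sigma$, which must lie in $\psi+\cC(\sigma)$. Hence $\psi=0$, and $G$ is transitive on $\cS$.

We turn to the example. Identify $\R^4$ with the quaternions, and let $\mathbb S^2=\{(\zeta,t)\in\C\times\R:|\zeta|^2+t^2=1\}$. Define real-analytic functions $h,R$ on $[-1,1]$ by the linear system
\[
h'=\frac{(5t^2-1)R}{1+4t^2(1-t^2)},\qquad R'=2th',\qquad h(0)=0,\quad R(0)=1,
\]
and set $X=\zeta+t\zeta^2j$ and $u=hi+R\zeta k$. With $\zeta=ae^{iy}$, $a=\sqrt{1-t^2}$, $b=ta^2$ and $v=Ra$, we have
\[
X=e^{3iy/2}(a+bj)e^{-iy/2},\qquad u=e^{iy/2}(hi+vk)e^{-iy/2}.
\]
The map $X$ is an immersion, because $(a',b')\neq0$ for $|t|<1$ and $\zeta$ is a chart at the poles. The equation $X_tu_y=X_yu_t$ is equivalent to
\[
av'-va'=2bh',\qquad ah'+2bv'+vb'=0,
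\]
and these are the equations that define $R$ and $h$. Thus $dX\wedge du=0$, and there are real-analytic maps $f_\pm\colon\mathbb S^2\to\R^4$ with $df_\pm=dX(1\pm u)$. Since $u$ is imaginary, they are immersions with the same induced metric. Moreover $df_+=df_-A$, where $A=(1-u)^{-1}(1+u)$ is nonconstant and has unit length.

Let $e_1,e_2$ be an orthonormal tangent basis, $f_l=df_-(e_l)$ and $\beta_l=dA(e_l)A^{-1}$. Write $f_2=f_1\nu$ with $\nu^2=-1$. From $df_-\wedge dA=0$ we get $\beta_2=\nu\beta_1$. Both $\beta_l$ are imaginary, so they are orthogonal to $1$ and $\nu$. Right multiplication by $\beta_l$ thus maps the tangent plane $f_1\spn\{1,\nu\}$ into the normal plane, and conversely. It follows that $\xi\mapsto\xi A$ is a parallel isometry of the normal bundles, and that
\[
\alpha_+(e_l,e_m)=\big(\alpha_-(e_l,e_m)+f_m\beta_l\big)A.
\]
Since $f_1\beta_1+f_2\beta_2=0$, the surfaces have the same mean curvature. They define distinct elements of $\cS$, as $A$ is nonconstant. In particular $N$ is not flat, so $G$ consists of constant rotations fixing $H$. A compact surface in $\R^4$ is not minimal, hence $G$ is trivial and $f_+,f_-$ are noncongruent.
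\end{proof}

\section{Surfaces with Flat Normal Bundle}\label{s4}

Let $R^\perp\equiv0$. In view of Theorem \ref{sphere}, we assume that $M$ is non-compact, and we fix a global complex coordinate $z$ and a parallel trivialization $N=M\times\R^p$. Set $\rho=|\phi|$ and $\eta=\lambda^2H_z/2$. The solutions are the maps $\phi\colon M\to\C^p$ with
\begin{equation}\label{flat}
|\phi|=\rho,\qquad \phi\wedge\bar\phi=0,\qquad \phi_{\bar z}=\eta .
\end{equation}
The second equation says that $\phi$ is pointwise a complex multiple of a real vector.

Throughout this section we assume that $\rho$ has no zeros or that $\cS$ has more than one element. All differences vanish at the zeros of $\rho$, so $M_0=\{\rho>0\}$ has discrete complement. Any solution of \eqref{flat} on $M_0$ extends to $M$, because it differs from the Hopf differential of $f$ by a locally bounded holomorphic map.

\subsection{Solutions as Parallel Null Lines}

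Equip the real vector bundle $W=M_0\times(\R^p\oplus\C)$ with the metric of signature $(p,2)$
\[
\big((s,g)\,\big|\,(\tilde s,\tilde g)\big)=\<s,\tilde s\>-\rho^2\Real(\bar g\tilde g)
\]
and with the connection
\begin{equation}\label{D}
D(s,g)=\Big(ds-g\eta\,d\bar z-\bar g\bar\eta\,dz,\ \ dg+\rho^{-2}\big((\rho^2)_z\,g-2\<\bar\eta,s\>\big)dz\Big).
\end{equation}
The equation $D(s,g)=0$ means that
\begin{equation}\label{par}
g_{\bar z}=0,\qquad s_{\bar z}=g\eta,\qquad (\rho^2g)_z=2\<\bar\eta,s\>.
\end{equation}
At any point where these hold, $(|s|^2-\rho^2|g|^2)_z=0$. Hence $D$ is a metric connection.

The assignment $\R(s,g)\mapsto\phi=s/g$ identifies null lines with the vectors that satisfy the first two equations in \eqref{flat}. This is the classical projective model of the Lie sphere. We denote by $\ell_\phi$ the null line bundle corresponding to $\phi$. A direct computation gives
\begin{equation}\label{orth}
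\<\phi-\tilde\phi,\phi-\tilde\phi\>=-\frac{2}{g\tilde g}\big((s,g)\,\big|\,(\tilde s,\tilde g)\big).
\end{equation}

\begin{proposition}\label{null}
The map $\phi\mapsto\ell_\phi$ is a bijection from $\cS$ onto the set of parallel null line subbundles of $W$. For $\phi\in\cS$, a nowhere-vanishing local section $(s,g)$ of $\ell_\phi$ is parallel if and only if $g$ is holomorphic.
\end{proposition}

\begin{proof}
Let $(s,g)$ be a nowhere-vanishing null section, and let $\theta$ be the real 1-form with $\theta(\dzb)=g_{\bar z}/g$. By \eqref{D},
\[
D(s,g)-\theta\,(s,g)=\big(2\Real\big(g(\phi_{\bar z}-\eta)\,d\bar z\big),\ \beta\,dz\big)
\]
for some function $\beta$. If $\ell_\phi$ is parallel, the left side is a real 1-form times $(s,g)$. The second component then forces this form to vanish, so $\phi_{\bar z}=\eta$. Conversely, if $\phi_{\bar z}=\eta$, then $\beta=0$, because the left side is orthogonal to $(s,g)$. In both cases $D(s,g)=\theta\,(s,g)$, which also gives the last assertion.
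\end{proof}

We call a solution $\phi$ \emph{isothermic} if, locally on $M_0$, there is a nowhere-vanishing holomorphic function $g$ such that $g\phi$ is real. This is the usual notion for the corresponding surface (cf.\ \cite{Pa}). It is equivalent to the flatness of $\ell_\phi$, and also to the harmonicity of $\arg\<\phi,\phi\>$. By continuity, it suffices to verify it on a dense open set. The next lemma shows that umbilics cause no monodromy.

\begin{lemma}\label{monodromy}
If $\phi$ is isothermic, then $\ell_\phi$ has a nonzero parallel section on $M_0$.
\end{lemma}

\begin{proof}
Since $M$ is simply-connected, it is enough to find such a section on a punctured disc around a zero $z=0$ of $\rho$. Let $\phi-Q$ be another solution, with $Q=z^mQ_0+O(|z|^{m+1})$ and $Q_0\neq0$. As $|Q|\leq2|\phi|$, the Taylor series of $\phi$ has a leading homogeneous term $P(z,\bar z)$, of degree at most $m$. If the degree were less than $m$, the lowest terms of \eqref{diff} would give
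\[
\bar z^m\<P,\bar Q_0\>+z^m\<\bar P,Q_0\>=0,\qquad \bar z^mP\wedge\bar Q_0+z^mQ_0\wedge\bar P=0.
\]
Then $\<P,\bar Q_0\>$ and $P\wedge\bar Q_0$ would be divisible by $z^m$, and hence zero. This gives $\<P,P\>=0$, which is incompatible with $P\wedge\bar P=0$ and $P\not\equiv0$. So $P$ has degree $m$, and $2|P|\geq|Q_0||z|^m$.

Write $P=u\,\Xi$, where $u$ is a greatest common divisor of the components of $P$. Since $P\wedge\bar P=0$, we can normalize $u$ so that $\Xi$ is real. Neither factor vanishes for $z\neq0$, and $\<\phi,\phi\>=u^2|\Xi|^2(1+O(|z|))$.

Let $k$ be the winding number of the homogeneous polynomial $u$. Then $\arg\<\phi,\phi\>-2k\arg z$ has a bounded single-valued branch. Being harmonic, it equals $2\Imag F$ with $F$ holomorphic on the disc. For $g=z^{-k}e^{-F}$ we have $\<g\phi,g\phi\>>0$. So $g\phi$ is real, and $(g\phi,g)$ is the required section.
\end{proof}

Let $\Gamma$ be the holonomy group of $D$ at a point $x_0\in M_0$. Since $\cS$ is compact, evaluation at $x_0$ is a homeomorphism from $\cS$ onto the set of $\Gamma$-invariant null lines. For a character $\chi\colon\Gamma\to\R^*$, let $V_\chi\subset W_{x_0}$ be the subspace on which $\Gamma$ acts by $\chi$. The space $V=V_1$ is the space of parallel sections. Since $\Gamma$ preserves the metric,
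\begin{equation}\label{weights}
V_\chi\perp V_{\chi'}\quad\text{unless}\quad\chi\chi'=1 .
\end{equation}
By Lemma \ref{monodromy}, the isothermic solutions are exactly the null lines of $V$. The line bundle of a non-isothermic solution is not flat, so its character satisfies $\chi^2\neq1$. For such $\chi$, the space $V_\chi$ is totally null, and each of its lines is a non-isothermic solution.

Consider the subspaces
\[
N_0=\{v\in\R^p:\<v,H\>\equiv0\}\ \subset\ N''=\{v\in\R^p:\<v,\eta\>\equiv0\}.
\]
Then $G=O(N_0)$. As $\<v,H\>$ is constant for $v\in N''$, the number $\delta=\dim N''-\dim N_0$ is $0$ or $1$. Let $N'$ be the orthogonal complement of $N''$, and $p'=\dim N'$. The sections $(v,0)$ with $v\in N''$ are parallel. So we have orthogonal splittings
\[
W=N''\oplus W',\qquad V=N''\oplus V',
\]
where $W'$ has fibre $N'\oplus\C$ and $V'$ is its space of parallel sections. By \eqref{par}, an element $(s,g)$ of $V'$ is determined by the holomorphic function $g$.

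\subsection{Three Restrictions}

The holonomy description alone would allow more spaces than those of Theorem \ref{main}. The following lemmas exclude them.

\begin{lemma}\label{dim}
Either $\dim V'\leq2$, or $p'=1$ and $V'$ has signature $(+,-,-)$. If $\eta\wedge\bar\eta\equiv0$ and $p'\geq2$, then $\dim V'\leq1$.
\end{lemma}

\begin{proof}
For $(s,g)\in V'$, the vector
\begin{equation}\label{real}
s_{z\bar z}=g_z\eta+g\eta_z=2\rho^{-2}\<\bar\eta,s\>\eta+g\rho^2(\eta/\rho^2)_z
\end{equation}
is real. Let $\dim V'\geq2$, and let $g_1,g_2$ belong to independent elements. Their values are independent over $\R$ on a dense open set.

If $\eta\wedge\bar\eta\equiv0$, then $\<\bar\eta,s\>\eta$ is real, and \eqref{real} for $g_1$ and $g_2$ gives $(\eta/\rho^2)_z=0$. Unless $\eta\equiv0$, the line spanned by $\eta$ is then real and varies anti-holomorphically, so it is constant. Hence $p'\leq1$.

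Now let $g_3$ belong to a third independent element. On the above dense set, write $g_3=a_1g_1+a_2g_2$ with real functions $a_1,a_2$. These are not both constant on any open set. At a point $x$ where $(da_1,da_2)\neq0$, the function $g=g_3-a_1(x)g_1-a_2(x)g_2$ satisfies $g(x)=0\neq g_z(x)$. By \eqref{real}, $g_z\eta$ is real at $x$. Therefore $\eta\wedge\bar\eta\equiv0$ and $p'\leq1$. Since $W'$ has rank $p'+2$, we conclude that $p'=1$ and that $V'$ spans $W'$.
\end{proof}

\begin{lemma}\label{plane}
If $\dim V'\geq2$ and there is a non-isothermic solution $\phi$, then $p'\leq2$.
\end{lemma}

\begin{proof}
Let $(s_j,g_j)\in V'$, $j=1,2$, be independent. The maps $g_j\phi-s_j$ are holomorphic, so $h_j=\Imag(g_j\phi)$ is harmonic. No nontrivial real combination of $h_1,h_2$ vanishes identically, since $\phi$ is not isothermic. Both are pointwise multiples of $\phi$. Hence on some open set $h_2=\kappa h_1$, with $h_1\neq0$ and $d\kappa\neq0$.

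Harmonicity gives $2\,dh_1(\nabla\kappa)+(\Delta\kappa)h_1=0$. So locally $h_1=a\,\Xi(t)$, where $a$ is a positive function and $t$ is a first integral of $\nabla\kappa$ with $dt\neq0$. Along a curve transversal to $\nabla\kappa$, the equation $\Delta h_1=0$ is a linear second order equation for $\Xi$, with scalar coefficients and leading coefficient $a|\nabla t|^2\neq0$. Thus $h_1$ takes values in a fixed plane, and by analyticity it does so on all of $M_0$. Then $\phi$, and hence $\eta=\phi_{\bar z}$, takes values in the complexification of this plane.
\end{proof}

For the third restriction we use Rosenlicht's unit theorem (see \cite{J}): if the $\C$-algebras $R_1,R_2$ are integral domains, then every unit of $R_1\otimes_\C R_2$ has the form $u_1\otimes u_2$ with $u_1,u_2$ units.

\begin{lemma}\label{nopoint}
Let $\chi^2\neq1$. If $\dim V_\chi=2$ and $V_{1/\chi}\neq0$, then $\dim V_{1/\chi}=2$.
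\end{lemma}

\begin{proof}
Let $\phi_*$ be the solution given by a line $\ell_*\subset V_{1/\chi}$. Totally null subspaces have dimension at most two, so $V_\chi\cap\ell_*^\perp$ is a line. Let $\phi$ be its solution, and let $\phi_1,\phi_2$ be given by two other lines of $V_\chi$. Set $Q=\phi-\phi_1$ and $Q_*=\phi-\phi_*$. By \eqref{orth}, $Q$ and $Q_*$ are isotropic, and $\<Q,Q_*\>$ has no zeros on $M_0$.

The vectors $\phi,\phi_1$ span a plane that is invariant under conjugation, so $Q,\bar Q$ is a basis of it. The same applies to $\phi,\phi_*$. With \eqref{diff}, we obtain
\begin{equation}\label{uv}
\phi=uQ+v\bar Q=u_*Q_*+v_*\bar Q_*,\qquad \Real u=\Real u_*=1/2 .
\end{equation}
Suppose that $Q_*\wedge\bar Q\equiv0$. Then $\phi=uQ+u_*Q_*$, and $\phi-Q-Q_*$ is a solution, since its two coefficients have the same moduli as $u$ and $u_*$. By \eqref{orth} its line is not orthogonal to $\ell_\phi$, so it lies in $V_{1/\chi}$. It differs from $\ell_*$, and the lemma follows.

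Otherwise, $Q,\bar Q,Q_*$ are independent on a dense open set. We show that every disc in this set contains a smaller one on which $\arg\<\phi,\phi\>$ is harmonic. This is a contradiction, as $\phi$ is not isothermic.

Up to a factor, \eqref{uv} is the only linear relation among $Q,\bar Q,Q_*,\bar Q_*$. So it is proportional to its conjugate, which gives
\begin{equation}\label{eps}
Q-\kappa Q_*=\varepsilon(\bar Q-\bar\kappa\bar Q_*),\qquad\text{where}\quad \kappa=u_*/u,\quad \varepsilon=-v/u .
\end{equation}
Since $\dim V_\chi=2$, the vector $\phi-\phi_2$ lies in the span of $Q,\bar Q$. It is orthogonal to $Q$ by \eqref{orth}, and so it is a holomorphic multiple of $Q$. Hence $\cC(u)$ has at least three elements. By Lemma \ref{circle}, $u=q/\Imag w$ on the disc, with $q,w$ holomorphic and $q$ nowhere zero. The condition $\Real u_*=1/2$ becomes
\begin{equation}\label{kappa}
q\kappa+\bar q\bar\kappa=\Imag w .
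\end{equation}

Let $R$ be the algebra of holomorphic functions generated by $w$, $q^{\pm1}$, $\<Q,Q_*\>^{-1}$ and the components of $Q$ and $Q_*$. After inverting one more element and passing to a smaller disc, $R$ is the coordinate ring of a smooth irreducible affine variety $Y$. By polarization, $R\otimes_\C\bar R$ embeds in the real-analytic functions on the disc. Cramer's rule, applied to \eqref{eps}, shows that $\kappa,\bar\kappa,\varepsilon$ are rational functions on $Y\times\bar Y$.

Let $\nu$ denote the order along a prime divisor of $Y\times\bar Y$. From \eqref{kappa} we get
\[
\min\{0,\nu(\kappa)\}=\min\{0,\nu(\bar\kappa)\}.
\]
The vectors $Q,Q_*$ are independent at every point of $Y$, since their Gram determinant is a unit. So these two numbers are the least orders of the components of $Q-\kappa Q_*$ and of $\bar Q-\bar\kappa\bar Q_*$, respectively. By \eqref{eps}, $\nu(\varepsilon)=0$.

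Thus $\varepsilon$ is a unit of $R\otimes_\C\bar R$. By Rosenlicht's theorem it is the product of a holomorphic and an anti-holomorphic function. Therefore $\<\phi,\phi\>=-2\varepsilon q^2|Q|^2/(\Imag w)^2$ has harmonic argument.
\end{proof}

\subsection{The Structure of the Moduli Space}

\begin{theorem}\label{table}
If $V'$ is positive semidefinite, then $\cM(f)$ consists of at most four points, or of one or two circles. Otherwise, the signature of $V'$ is one of those below. In that case $\cM(f)$ is the disjoint union of the space in the table and of $k$ isolated points, where $k$ is the number of non-isothermic solutions.
\begin{center}\upshape\small
\begin{tabular}{c|cc|cc|c}
 & \multicolumn{2}{c|}{$\delta=0$} & \multicolumn{2}{c|}{$\delta=1$} & \\
$V'$ & $N_0=0$ & $N_0\neq0$ & $N_0=0$ & $N_0\neq0$ & $k$\\ \hline
$(-)$ & $\emptyset$ & point & two points & interval & $0,1,2$\\
$(+,-)$ & two points & interval & circle & disc & $0,2$\\
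$(0,-)$ & point & circle & figure eight & pinched annulus & $0$\\
$(-,-)$ & $\emptyset$ & circle & circle & M\"obius band & $0$\\
$(+,-,-)$ & circle & M\"obius band & torus & solid torus & $0$
\end{tabular}
\end{center}
In the second row, $k=2$ if and only if $p'=2$.
\end{theorem}

\begin{proof}
By \eqref{weights}, the lines of non-isothermic solutions are orthogonal to $V$. So they lie in $W'$ and are fixed by $G$.

Let $V'$ be positive semidefinite, with radical of dimension $d$. The isothermic solutions are the lines of the radical, and they too are fixed by $G$. Choose one space from each pair $\{V_\chi,V_{1/\chi}\}$ with $\chi^2\neq1$. Together with the radical, they form a totally null direct sum. Hence
\[
d+\sum_{\{\chi,1/\chi\}}\max\{\dim V_\chi,\dim V_{1/\chi}\}\leq2 .
\]
If every term is at most one, then $\cS$ has at most four points. If $d=2$, it is a circle. If some $V_\chi$ is a plane, it consists of one or two circles, by Lemma \ref{nopoint}.

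Now let $V'$ contain a negative vector. Lemma \ref{dim} gives the five signatures. The orthogonal complement of a negative vector is Lorentzian, so no two distinct null lines in it are orthogonal. By \eqref{weights}, this gives $k\leq2$, and $k=0$ if $V'$ is degenerate. If $V'$ has index two, its orthogonal complement is definite, and again $k=0$.

In the second row, the complement of $V'$ in $W'$ has signature $(p'-1,1)$. If $k>0$, it contains a null line, so $p'=2$ by Lemma \ref{plane}. Conversely, let $p'=2$. The complement is then a parallel Lorentzian plane bundle, whose two null directions are locally parallel. They are globally defined if one of them is. To see that this is always the case, let $\phi$ be a solution given by a null line of $V'$. By \eqref{orth}, the two directions give local solutions that differ from $\phi$ by nonzero isotropic vectors of $N'\otimes\C=\C^2$, and these two vectors are not orthogonal. So they lie in different isotropic lines of $\C^2$, which distinguishes the two directions globally. Neither direction lies in $V$, and so $k=2$.

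Finally, write $V=N_0\oplus\hat V$, where $\hat V$ is the orthogonal sum of $V'$ and a positive space of dimension $\delta$. If $N_0=0$, the isothermic solutions form the quadric $\{(v|v)=0\}$ in the projective space of $\hat V$. If $N_0\neq0$, projection to $\hat V$ identifies their $O(N_0)$-orbits with the points of the region $\{(v|v)\leq0\}$. These quadrics and regions are the entries of the table. For instance, the signature $(+,0,-)$ gives two lines in $\R P^2$ and a closed region between them. The signature $(+,+,-,-)$ gives a torus in $\R P^3$ and a solid torus bounded by it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $M$ is compact, we apply Theorem \ref{sphere}. If $N$ is not flat, we apply Theorem \ref{nonflat}. In the remaining case, either $\cS$ is a point or Theorem \ref{table} applies.
\end{proof}

\section{Examples}\label{s5}

\subsection{Flat Normal Bundle}

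Let $M\subset\C$ be a simply-connected domain. A \emph{datum} on $M$ consists of positive functions $\lambda,\rho$, a constant $c'$, and a map $H'\colon M\to\R^{p'}$ whose image lies in no affine hyperplane, such that the curvature of $\lambda^2|dz|^2$ is
\begin{equation}\label{datum}
K=c'+|H'|^2-4\rho^2/\lambda^4 .
\end{equation}
A datum determines $\eta=\lambda^2H'_z/2$, and with it $W'$, $V'$ and $k$.

Suppose that $V'$ contains a vector $(s,g)$ of square $-a^2<0$, so that $g$ has no zeros. For any $h\neq0$ and $p>p'$, the choice
\begin{equation}\label{lift}
\phi=(s,a,0,\dots,0)/g,\qquad H=(H',h,0,\dots,0),\qquad c=c'-h^2
\end{equation}
satisfies \eqref{GCR} for the trivial flat bundle of rank $p$. The resulting surface has $\delta=1$, with $N_0=0$ for $p=p'+1$ and $N_0\neq0$ for $p=p'+2$. So one datum realizes both entries with $\delta=1$ in its row of the table. Varying $h$ and applying a homothety, we obtain every $c<0$, and every real $c$ if $c'>0$.

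All our data have the form
\[
\lambda=\lambda(y),\qquad s=\big(\lambda F(x),\,b(y)\big),\qquad H'=\big(2F(x)/\lambda,\,\mu(y)\big),\qquad \rho^2=|s|^2-m,
\]
where $F$ is vector-valued, $m$ is a constant, and
\begin{equation}\label{ode}
\mu'=-\frac{2b'}{\lambda^2},\qquad -\frac{(\log\lambda)''}{\lambda^2}=c'+\mu^2-\frac{4(b^2-m)}{\lambda^4}.
\end{equation}
The last coordinate is omitted when $b=\mu=0$. The first equation in \eqref{ode} gives $\eta=s_{\bar z}$, and the second one is \eqref{datum}. By \eqref{par}, $(s,1)$ is an element of $V'$ of square $m$.

\begin{example}\label{ex1}
Let $\lambda=1$, $b=\mu=0$, $m=-1$ and $c'=4$.

(i) If $F$ is absent, then $p'=0$ and $V'$ has signature $(-,-)$.

(ii) Let $F=\cot x$, $0<x<\pi$. The solutions $\cot x\pm i=e^{\pm ix}/\sin x$ are isothermic, with $g=e^{\mp iz}$. Together with $g=1$, this gives $\dim V'=3$, so the signature is $(+,-,-)$. The choice $a=-1$, $h=2$, $p=3$ in \eqref{lift} is the product surface mentioned in the introduction.

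(iii) Let $F=x$. The solutions $x\pm i$ are not isothermic. Since $p'=1$, Theorem \ref{table} shows that $V'$ has signature $(-)$ and $k=2$.

(iv) Let $F=(x,x^2)$ on $M=\C$. By Lemma \ref{dim}, $V'$ has signature $(-)$. Translations in $y$ act continuously on the finite set of non-isothermic solutions, so they fix each of them. Such a solution is therefore $F+C$ with $C\in\C^2$ constant. Then $(F+\Real C)\wedge\Imag C=0$, which forces $\Imag C=0$. But a real solution is isothermic. Hence $k=0$.
\end{example}

\begin{example}\label{ex2}
\emph{Signature $(-)$ with $k=1$.} For $x>0$ and $y$ near $\pi/2$, let
\[
F=\frac1{\sinh x},\qquad b=\frac{\lambda+\cos y}{\sin y},\qquad m=-1,\qquad c'=1-\mu_0^2>0 .
\]
Here $(\lambda,\mu)$ solves \eqref{ode} with $\lambda=1$, $\lambda'=0$ and $\mu=\mu_0$ at $y=\pi/2$. At this point $b'=-1$, the value of $b''$ is independent of $\mu_0$, and $b'''$ is a nonconstant affine function of $\mu_0$. Set $B=|b'|^{-1/2}$, and choose $\mu_0$ so that $B''/B$ is not an integer at $\pi/2$.

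We claim that $\dim V'=1$. Otherwise there is $(\tilde s,g)\in V'$ with $Y=\Imag g\not\equiv0$. Both $Y$ and $Ys=\Imag(gs-\tilde s)$ are harmonic. The last component gives $2Y_yb'+Yb''=0$, so $Y=A(x)B(y)$. Separating variables in $Y$, we find $A''=\kappa A$ and $B''=-\kappa B$ for a real constant $\kappa$. The first component of $Ys$ shows that $A/\sinh x$ also satisfies a linear equation with constant coefficients. So $A$ and $A/\sinh x$ are entire, and $A(0)=A(i\pi)=0$. Hence $\kappa$ is the square of an integer, contrary to the choice of $\mu_0$.

The holomorphic map $\Psi=(1,-i\cosh z)/\sinh z$ satisfies $\<\Psi,\Psi\>=-1$, and
\[
\phi=s+\Psi=\frac1{\sin y}\Big(\frac{\lambda}{\sinh x}+\frac1{\sinh z}\Big)(\sin y,\ \sinh x).
\]
Thus $\phi\wedge\bar\phi=0$. So $s+\Real\Psi$ is a multiple of $\Imag\Psi$, and hence orthogonal to $\Real\Psi$. This gives $|\phi|^2=|s|^2-|\Real\Psi|^2+|\Imag\Psi|^2=\rho^2$. Therefore $\phi$ is a solution, and it is not isothermic because $V'$ has no null lines.

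If $W'$ had a second parallel null line, then the orthogonal complement of these two lines and of $(s,1)$ would be a parallel positive line. This would give $\dim V'\geq2$. Hence $k=1$.
\end{example}

The next lemma produces a second parallel section.

\begin{lemma}\label{second}
Let $w\colon M\to\C\smallsetminus\R$ and $\Theta\colon M\to\C^{p'}$ be holomorphic, with
\[
\Imag\Theta=s\Imag w,\qquad \<\Theta,\Theta\>=mw^2-2m_1w+m_2,
\]
where $m_1,m_2$ are real constants. Then $(ws-\Theta,w)\in V'$. Its square is $m_2$, and its product with $(s,1)$ is $m_1$.
\end{lemma}

\begin{proof}
The map $\tilde s=ws-\Theta$ is real and $\tilde s_{\bar z}=w\eta$. So $D(\tilde s,w)=(0,\beta\,dz)$ for some $\beta$. Let the functions $n_1$ and $n_2$ be the product of $(\tilde s,w)$ with $(s,1)$ and its square. Expanding $\Theta=ws-\tilde s$ gives $\<\Theta,\Theta\>=mw^2-2n_1w+n_2$. Since $w$ is not real, $n_1=m_1$ and $n_2=m_2$. Differentiating $n_1$ yields $\beta=0$.
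\end{proof}

In the following two examples, $0<x<\pi/2$, $y>0$ and $w=-\cos2z$, so that $\Imag w=\sin2x\sinh2y>0$.

\begin{example}\label{ex3}
\emph{Signature $(+,-)$.} The system \eqref{ode} is solved by
\[
\lambda=1/\cosh y,\qquad b=5\coth2y,\qquad \mu=-5\coth y,\qquad m=25,\qquad c'=1 .
\]
For $F=(1/\cos x,1/\sin x)$ we have $p'=3$, and Lemma \ref{second} applies with
\[
\Theta=(-4\cos z,\ 4\sin z,\ 5i\sin2z),\qquad \<\Theta,\Theta\>=25w^2-9 .
\]
For $F=1/\cos x$ we have $p'=2$, and it applies with
\[
\Theta=(-4\cos z,\ 5i\sin2z),\qquad \<\Theta,\Theta\>=(w-1)(25w+17).
\]
Both polynomials have distinct real roots. So in both cases $V'$ has signature $(+,-)$, by Lemma \ref{dim}. Theorem \ref{table} gives $k=0$ in the first case and $k=2$ in the second.
\end{example}

\begin{example}\label{ex4}
\emph{Signature $(0,-)$.} Let $\lambda=1/\sinh y$, $b=\mu=m=0$, $c'=-1$ and $F=(1/\cos x,1/\sin x)$. Then $p'=2$, and Lemma \ref{second} applies with $\Theta=4i(\sin z,\cos z)$ and $\<\Theta,\Theta\>=-16$. By Lemma \ref{dim}, $V'$ has signature $(0,-)$.
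\end{example}

\subsection{Two Circles in $\Q^4_c$}

\begin{example}\label{ex5}
Fix $c\in\R$. Near $y=0$, let $\lambda(y),B(y),\tau(y)$ solve
\[
\tau'=-\lambda^2B',\qquad B''=\frac{4(P_+-P_-)}{\lambda^2},\qquad -\frac{(\log\lambda)''}{\lambda^2}=c+2e^{2B}-\frac{4(P_++P_-)}{\lambda^4},
\]
where $P_+=4e^{-2B}$ and $P_-=e^{2B}(1+\tau^2)$. The initial values are $\lambda=1$ and $\lambda'=B=B'=\tau=0$. Then $B''(0)=12$ and $\tau''(0)=-12$.

On a thin horizontal strip with metric $\lambda^2|dz|^2$, take a trivial plane bundle $N$. Let $e_+$ and $e_-=\bar e_+$ be an isotropic frame of $N^\C$ with $\<e_+,e_-\>=1$, and set
\[
\nap e_\pm=\pm iB'\,dx\otimes e_\pm,\qquad H=e^B(e_++e_-),\qquad \phi^+=2e^{-B}e_+,\qquad \phi^-=(\tau+i)e^Be_- .
\]
The three differential equations are the Codazzi, Ricci and Gauss equations for $\phi=\phi^++\phi^-$. So these data define a surface in $\Q^4_c$, and $\cS=\cC(\phi^+)\times\cC(\phi^-)$ by \eqref{diff}.

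The sections $e^{\mp B}e_\pm$ are holomorphic. Hence $\cC(\phi^+)$ is a circle, and $\cC(\phi^-)$ contains the two sections $(\tau\pm i)e^Be_-$. By Lemma \ref{circle} it contains no others, because $\arg(\tau+i)$ is not harmonic. Since $N$ is not flat and $H\neq0$, the group $G$ is trivial. The moduli space therefore consists of two circles.
\end{example}

\begin{proof}[Proof of Theorem \ref{sharp}]
A totally geodesic surface gives one point, and Example \ref{ex5} gives two circles. For the other spaces we apply \eqref{lift} and Theorem \ref{table}.

Example \ref{ex1}(i) gives the circle and the M\"obius band, and Example \ref{ex1}(ii) gives the torus and the solid torus. Examples \ref{ex1}(iv), \ref{ex2} and \ref{ex1}(iii) give two, three and four points, and also the interval with zero, one and two isolated points. Example \ref{ex3} gives the disc, the circle with two isolated points, and the disc with two isolated points. In all these examples $c'>0$.

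Example \ref{ex4} gives the figure eight and the pinched annulus, for $c<0$. All data are real-analytic, and $n\leq p'+4\leq7$.
\end{proof}

\end{document}
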